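# Associated jets and the limits of light-quark and gluon jet discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the softer jets around a primary jet (associated jets) can contribute to quark-gluon discrimination at high energy. We use the angular-ordered cascade with all leading-order splitting functions, running coupling and any number of emissions. For this cascade we derive the whole ROC curve of the best possible tagger at leading exponential accuracy, with matching upper and lower bounds. At fixed cutoffs, associated jets turn an at most logarithmic growth of the gluon rejection into growth as the first power of the jet $p_T$. The minimal total error falls as the inverse square root of $p_T$. A veto on associated jets is asymptotically optimal at quark efficiencies below its survival probability, and we compute the loss from ignoring their substructure at any fixed efficiency. Flavour-changing branchings modify the Poisson prediction for tagging performance at leading order in the exponent. In particular, optimal quark tagging and optimal gluon tagging have the same exponent.

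## 1 Introduction

Many LHC signals produce quark jets, while their backgrounds are rich in gluon jets. The two can be separated statistically because gluons radiate more [1, 2]. With a small jet radius $R$, some of this radiation is reconstructed as separate jets. Bhattacherjee, Mukhopadhyay, Nojiri, Sakaki and Webber [3] proposed to use those within a distance $R_a$ of the primary jet and above a threshold $p_a$. They computed the probabilities of zero and one such associated jets to next-to-double logarithmic accuracy. In simulations, adding the presence or absence of an associated jet to a multivariate tagger improved the gluon rejection by about 10% at a quark efficiency of 0.4.

The theory of optimal tagging has since advanced considerably. For independent soft emissions, the number of primary emissions in the Lund plane [4] is Poisson distributed and is the optimal discriminant [5, 6]. Limits on discrimination with a fixed number of resolved emissions were derived in Ref. [7]. The closest work to ours is that of Dreyer, Soyez and Takacs [8], who constructed the likelihood ratio for the full angular-ordered tree, including flavour changes, and evaluated its performance numerically. Recent studies have also examined numerically the limits of other tagging tasks [9] and the information missing from the primary Lund plane [10]. It is known that soft quarks complicate the definition of jet flavour [11], that emission outside a small jet can change its flavour [12], and that flavour mixing degrades counting observables [5].

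To our knowledge, the performance of the optimal tagger has not been obtained analytically once flavour changes are included, with or without associated jets. The difficulty is that the likelihood is a sum over all flavour assignments on a random tree. We solve this problem at leading order in the logarithm of the error rates. A quark and a gluon interpretation of the same tree must disagree along a continuous line that starts at the root. This line can radiate at the wrong rate for one interpretation, pass to a soft daughter, or end on an undetected quark. We show that the most probable such line determines the error rates. The statistical tools are Chernoff bounds and exponential tilting [13, 14], and a change of measure along a marked line, as used for branching processes [15].

The cascade and the results are set out in Sec. 2. We bound the errors of the likelihood ratio in Sec. 3, and prove in Sec. 4 that no tagger has better exponents. Taggers that use only the momenta of the associated jets are treated in Sec. 5. We compare with earlier predictions in Sec. 6 and summarize in Sec. 7. Three elementary estimates are collected in an Appendix.

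## 2 Associated jets in the cascade: definitions and results

### 2.1 The cascade

Let $k_0$ be the resolution in relative transverse momentum. A parton of transverse momentum $p$ at angular scale $\theta$ has *level* $\ell=\ln(p\theta/k_0)$. The evolution time is $t=\ln(R_a/\theta)$. The initial parton has momentum $p_j$ at $t=0$, and its flavour at that scale is the label to be inferred. We define

$$
L=\ln\frac{p_jR_a}{k_0},\qquad \kappa=\ln\frac{p_j}{p_a}\ge0,\qquad \tau=\ln\frac{R_a}{R}>0 .
$$

A parton branches into a harder daughter of flavour $i$ and a softer one of flavour $j$, with momentum fraction $z\le1/2$, at the rate

$$
dP=a(y)\,w_{ij}(z)\,\frac{dz}{z}\,dt,\qquad y=\ell+\ln z>0,\qquad a(y)=\frac{2}{\pi}\alpha_s(k_0e^y). \tag{2.1}
$$

The daughters then evolve independently. Quarks and antiquarks are not distinguished, so the parent is a quark if $i\ne j$ and a gluon if $i=j$. The kernels are

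$$
\begin{aligned}
w_{qg}&=C_F\Big(1-z+\frac{z^2}{2}\Big), & w_{gg}&=C_A\Big[1-z+\frac{z^2}{1-z}+z^2(1-z)\Big],\\
w_{gq}&=C_F\frac{z(1+z^2)}{2(1-z)}, & w_{qq}&=\frac{n_f}{2}\,z\,[z^2+(1-z)^2],
\end{aligned} \tag{2.2}
$$

with $C_q\equiv C_F=4/3$, $C_g\equiv C_A=3$ and $n_f\ge1$. Thus $w_{fg}=C_f+O(z)$. Both $w_{fg}$ and $w_{fq}/z$ lie between positive constants, and $w_{gq}\le w_{gg}$.

A *line* is a path in the tree towards smaller angles. The *hard line* of a parton follows the harder daughter at every branching. At $t=\tau$, the hard line of the initial parton starts the primary jet, and the other lines start the associated jets.

In the *annulus* $t<\tau$, a branching with $zp\le p_a$ is not observed. As in Ref. [3], we neglect its recoil, and we discard the emitted parton. If that parton is a quark, the emitter changes flavour, and we call this a *conversion*. A *transition* is either an observed branching or a conversion. For $\kappa\ge L$ every branching is observed, and the cascade is that of Ref. [8], Sec. 3.3.

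The *record* $T$ is the tree of observed branchings, with their angles and momentum fractions but without flavours. Its distribution for initial flavour $f$ is $\mu_f$. A tagger is any rule, possibly randomized, that accepts or rejects a record as a quark. Its acceptance probabilities under $\mu_q$ and $\mu_g$ are $\epsilon_q$ and $\epsilon_g$.

We take $L\to\infty$ at fixed $\tau$. We assume that $a$ is non-increasing and that, for a fixed $K_0$,

$$
\frac1{K_0L}\le a(y)\le\frac{K_0}{1+y}\qquad(0\le y\le L). \tag{2.3}
$$

This covers a fixed coupling with $\alpha_sL$ held constant. It also covers the one-loop coupling $a(y)=1/[b_0(y+y_0)]$, with $b_0=(11C_A-2n_f)/12>0$ and $y_0=\ln(k_0/\Lambda_{\rm QCD})$, either at fixed $y_0>0$ or at $y_0\propto L$.

Throughout, $K$ denotes a positive constant that may change from line to line. It depends only on $K_0$, $\tau$, $n_f$ and the chosen efficiency. All estimates are uniform in $\kappa$. We set

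$$
\omega=L^{4/5},\qquad \rho(\ell)=\int_0^\ell a(y)\,dy,\qquad A(\ell)=\int_0^\ell\rho(\ell')\,d\ell' .
$$

Here $A$ is the coupling-weighted area of the primary Lund plane. By (A.1), the total branching rate for $t\ge\tau$ is

$$
\Gamma_f(\ell)=C_f\,\rho(\ell)+O\big(1/(1+\ell)\big). \tag{2.4}
$$

The transition rate of any parton is at most $K\rho(L)\le K\ln L$.

### 2.2 Tagging exponents

Define

$$
\mathcal D(\chi,C)=\chi\ln\frac{\chi}{C}-\chi+C\ge0,\qquad c(s)=sC_F+(1-s)C_A-C_F^sC_A^{1-s},
$$

and $D=\mathcal D(C_F,C_A)\simeq0.585$, $D'=\mathcal D(C_A,C_F)\simeq0.766$. The results involve two integrals:

$$
S=\int_0^Ld\ell\,\min\{1,D\rho(\ell)\}, \tag{2.5}
$$

$$
F(s,\ell)=\int_0^\ell d\ell'\,\min\{s,\;1-s,\;c(s)\rho(\ell'),\;c(1-s)\rho(\ell')\}. \tag{2.6}
$$

We write $F(s)=F(s,L)$ and set $F(s,\ell)=0$ for $\ell<0$.

**Result 1 (fixed efficiency).** Fix $0<\epsilon<1$. The smallest mistag rate among all taggers with $\epsilon_q\ge\epsilon$ satisfies

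$$
\ln(1/\epsilon_g)=\min\{\kappa,S\}+O(\omega). \tag{2.7}
$$

The same formula holds for the quark mistag rate at fixed gluon efficiency.

**Result 2 (the ROC curve).** Call a pair $X,Y\ge0$ *blocked* if

$$
X+Y\ge\kappa\qquad\text{or}\qquad sX+(1-s)Y\ge F(s)\ \text{ for all } s\in[0,1]. \tag{2.8}
$$

For all sufficiently large $L$, the following hold.

- If $(X,Y)$ is blocked, every tagger has $1-\epsilon_q\ge e^{-X-\omega}$ or $\epsilon_g\ge e^{-Y-\omega}$.
- Otherwise, some tagger has both $1-\epsilon_q\le e^{-X+\omega}$ and $\epsilon_g\le e^{-Y+\omega}$.

Since $c$ is concave, $F(s)$ is largest at $s=1/2$, where $c(1/2)=1/6$. Taking $X=Y$ gives the minimal total error:

$$
-\ln\min(1-\epsilon_q+\epsilon_g)=\min\Big\{\frac\kappa2,\ \int_0^Ld\ell\,\min\Big[\frac12,\frac{\rho(\ell)}6\Big]\Big\}+O(\omega). \tag{2.9}
$$

Call a tagger *kinematic* if it uses only the primary jet and the part of the record with $t<\tau$. It knows the momenta and directions of the associated jets but not their substructure. The analogues of Methods 1–4 of Ref. [3] are of this kind. Let

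$$
I(k)=C_F\tau\,[\rho(L)-\rho(L-k)],\qquad 0\le k\le L .
$$

Define $\kappa_\epsilon$ by $I(\kappa_\epsilon)=\ln(1/\epsilon)$, with $\kappa_\epsilon=L$ if there is no solution.

**Result 3 (kinematic taggers).** The best kinematic tagger with $\epsilon_q\ge\epsilon$ has

$$
\ln(1/\epsilon_g)=\min\{\kappa,S,\kappa_\epsilon\}+O(\omega). \tag{2.10}
$$

Let $P_0^q$ be the probability that a quark has no associated jet. If $\epsilon$ is below $P_0^q$ by a fixed amount, a veto on associated jets combined with a test on the primary jet already attains (2.7).

## 3 Quark-gluon separation: performance of the likelihood ratio

Fix $0<s<1$ and put $r=\min\{s,1-s\}$. The constants below do not depend on $s$.

### 3.1 A single jet

For $t\ge\tau$, the distributions depend only on the starting level $\ell$. Suppose that the first branching occurs at level $\ell'$, with subtrees $T_1$ (harder) and $T_2$ (softer). With respect to $d\ell'\,dz/z$, the densities are [8]

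$$
\begin{aligned}
\mu_q(T)&=\Delta_q\,a\,[\,w_{qg}\,\mu_q(T_1)\mu_g(T_2)+w_{gq}\,\mu_g(T_1)\mu_q(T_2)\,],\\
\mu_g(T)&=\Delta_g\,a\,[\,w_{gg}\,\mu_g(T_1)\mu_g(T_2)+w_{qq}\,\mu_q(T_1)\mu_q(T_2)\,],
\end{aligned} \tag{3.1}
$$

where $\Delta_f=\exp(-\int_{\ell'}^\ell\Gamma_f)$.

Let $B_s(\ell)=\int\mu_q^s\mu_g^{1-s}$ and $B=\max\{B_s,B_{1-s}\}$. Apply $(x_1+x_2)^s\le x_1^s+x_2^s$ to the first line of (3.1), and the same inequality with $1-s$ to the second. The product has four terms. In each term, one daughter has the same flavour in both factors, so its distribution integrates to one. The other daughter gives $B_s$ or $B_{1-s}$. The nonlinear recursion therefore implies a linear inequality:

$$
B_s(\ell)\le\Delta(\ell,0)+\int_0^\ell d\ell'\,\Delta(\ell,\ell')\int_{e^{-\ell'}}^{1/2}\frac{dz}{z}\,a\,\big[h_1B(\ell'+\ln(1-z))+h_2B(\ell'+\ln z)\big]. \tag{3.2}
$$

Here $\Delta=\Delta_q^s\Delta_g^{1-s}$, the $z$ integral is empty for $\ell'<\ln2$, and

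$$
\begin{aligned}
h_1&=w_{qg}^sw_{gg}^{1-s}+w_{gq}^sw_{qq}^{1-s}=C_F^sC_A^{1-s}+O(z),\\
h_2&=w_{qg}^sw_{qq}^{1-s}+w_{gq}^sw_{gg}^{1-s}\le Kz^r .
\end{aligned}
$$

We claim that, for a sufficiently large constant $M\ge1$,

$$
B(\ell)\le V(\ell)\equiv\exp\big[-F(s,\ell)+M\sqrt{1+\ell}\,\big]. \tag{3.3}
$$

Since $0\le\partial_\ell F\le r$,

$$
\frac{V(\ell+\ln(1-z))}{V(\ell)}\le1+Kz,\qquad
\frac{V(y)}{V(\ell)}\le z^{-r}e^{-M(\sqrt{1+\ell}-\sqrt{1+y})}.
$$

By (A.1) and (A.2), the $z$ integral in (3.2), evaluated at level $\ell$ with $V$ in place of $B$, is at most

$$
V(\ell)\,\big[C_F^sC_A^{1-s}\rho(\ell)+K/\sqrt{1+\ell}\,\big],
$$

with $K$ independent of $M$. On the other hand, (2.4) and $\partial_\ell F\le c(s)\rho$ give

$$
V'+[s\Gamma_q+(1-s)\Gamma_g]V\ge V\Big[C_F^sC_A^{1-s}\rho+\frac{M/2-K}{\sqrt{1+\ell}}\Big].
$$

As $V(0)\ge1$, for large $M$ the function $V$ satisfies (3.2) with the inequality reversed. The same holds with $s$ replaced by $1-s$, which leaves $V$ unchanged. Hence $u(\ell)=\sup_{\ell'\le\ell}\max\{B(\ell')-V(\ell'),0\}$ obeys $u(\ell)\le K\rho(L)\int_0^\ell u$. It vanishes by Gronwall's inequality, which proves (3.3).

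### 3.2 Including the associated jets

Consider a parton with $p_a\le p\le p_j$ at time $t\le\tau$, and let $\alpha,\beta>0$. Let $Q(\alpha,\beta;p,t)$ be the larger of $\int\min\{\alpha\mu_q,\beta\mu_g\}$ and $\int\min\{\alpha\mu_g,\beta\mu_q\}$. Define

$$
U(\alpha,\beta;p)=\alpha^s\beta^{1-s}e^{-F(s,\ln(pR/k_0))}+\sqrt{\alpha\beta\,p_a/p},\qquad b(t)=\sup_{\alpha,\beta,p}\frac{Q}{U}.
$$

The supremum is finite because $Q\le\sqrt{\alpha\beta}$. From (3.3) and $\min\{x,x'\}\le x^sx'^{1-s}$, we have $b(\tau)\le e^{M\sqrt{1+L}}$.

For $t<\tau$, decompose each distribution according to its first transition. We use $\min\{\sum_ix_i,\sum_jx'_j\}\le\sum_{ij}\min\{x_i,x'_j\}$ and bound the Sudakov factors by one. There are three contributions.

1. *The first transition is a conversion for at least one of the two flavours.* This has probability at most $m=Kp_a/p$ for each flavour. These terms contribute at most $\min\{\alpha m,\beta\}+\min\{\alpha,\beta m\}\le KU$.

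2. *Neither flavour has a transition before $\tau$.* The contribution is at most $b(\tau)U$.

3. *Both begin with an observed branching, at $(t',z)$.* There are again four terms, and in each of them one daughter integrates to one. The other, of momentum $p'$, gives at most $b(t')\,U(\alpha w,\beta w';p')$, where $w,w'$ are the two kernels.

In the third case, $U(\alpha w,\beta w';p')\le KU(\alpha,\beta;p)$. For the harder daughter this follows from $p'\ge p/2$. For the softer daughter, one of $w,w'$ is at most $Kz$. Then $w^sw'^{1-s}\le Kz^r$ and $\sqrt{ww'}\le Kz^{1/2}$, and these cancel the growth of the two terms of $U$ under $p\to zp$.

Cross terms between cases 2 and 3 vanish because their records differ. Therefore

$$
b(t)\le K+b(\tau)+K\rho(L)\int_t^\tau b(t')\,dt' .
$$

Gronwall's inequality gives $b(0)\le e^{K\sqrt L}$.

The test that accepts when $\alpha\mu_q>\beta\mu_g$ has $\alpha(1-\epsilon_q)+\beta\epsilon_g=\int\min\{\alpha\mu_q,\beta\mu_g\}$. With $\alpha=e^X$ and $\beta=e^Y$, it thus satisfies, for every $s$ and some constant $K_1$,

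$$
e^X(1-\epsilon_q)+e^Y\epsilon_g\le e^{K_1\sqrt L}\Big[e^{sX+(1-s)Y-F(s)}+e^{(X+Y-\kappa)/2}\Big]. \tag{3.4}
$$

If $(X,Y)$ is not blocked, there is an $s$ for which both terms in the bracket are below one. This proves the second part of Result 2.

For Result 1, take $s=1-r$ with $r=L^{-1/4}$. Since $c(1-r)=Dr+O(r^2)$ and $c(r)=D'r+O(r^2)$ with $D'>D$, we have $F(s)\ge r(1-Kr)S$. Choose

$$
X=2K_1\sqrt L,\qquad Y=\min\{\kappa,S\}-K_2L^{3/4},
$$

with $K_2$ large enough that both terms in the bracket are at most one. Then

$$
1-\epsilon_q\le2e^{-K_1\sqrt L},\qquad \epsilon_g\le e^{-\min\{\kappa,S\}+KL^{3/4}}. \tag{3.5}
$$

The bound for gluon tagging follows from $F(s)=F(1-s)$. Applied to (3.3) alone, the same argument gives a test on a single jet of level $L-O(1)$ that satisfies (3.5) with $S$ in place of $\min\{\kappa,S\}$.

## 4 Quark-gluon separation: limits on any tagger

We shall need a lower bound on conversions. Suppose that $\kappa\le L-\tau-2$, so that $p_aR>4k_0$. Put $z_a=\min\{1/2,p_a/p\}$. In the annulus, quark emissions with $z_a/2<z<z_a$ then have $y>0$ and are unobserved. Hence

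$$
\text{conversion rate}\ \ge\ \frac{p_a}{KLp}. \tag{4.1}
$$

### 4.1 Blocked pairs

Suppose that a probability distribution $\nu$ on records satisfies $\mu_q\ge e^{-X'}\nu$ and $\mu_g\ge e^{-Y'}\nu$ on a set of $\nu$-probability at least $1/2$. Any tagger either rejects or accepts a part of this set of $\nu$-probability at least $1/4$. Thus

$$
1-\epsilon_q\ge\tfrac14e^{-X'}\qquad\text{or}\qquad\epsilon_g\ge\tfrac14e^{-Y'}. \tag{4.2}
$$

We call $X'$ and $Y'$ the costs under the quark and gluon hypotheses.

We construct $\nu$ with a marked line whose flavour is opposite under the two hypotheses. Every daughter leaving this line has the same flavour under both. We generate its subtree with the true distribution for that flavour, so that it cancels in the density ratios. Keeping only this flavour assignment gives lower bounds on $\mu_q$ and $\mu_g$. The marked line is built from two kinds of stage.

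*A junction $J_f(u)$, with $u\ge0$.* The line branches at a time uniform in the next unit interval, with $\ln(1/z)$ uniform in $[u+1,u+2]$, and continues along the softer daughter. This daughter is a quark under hypothesis $f$ and a gluon under the other. Both the parent and the softer daughter differ between the hypotheses, so the harder daughter agrees. By (2.2) and (2.3), the cost is at most $u+K\ln L$ under hypothesis $f$, and at most $K\ln L$ under the other. The level drops by between $u+1$ and $u+3$.

*A radiation stage with colour factor $\chi\in[C_F,C_A]$.* The line emits only gluons, at the rate (2.1) with $w_{ij}$ replaced by $\chi$, and follows the harder daughter. Under a hypothesis in which the line has flavour $f$, the logarithm of the density ratio is

$$
\sum_n\ln\frac{\chi}{w_{fg}(z_n)}+\int dt\,\Big[\Gamma_f-\chi\int\frac{dz}{z}\,a\Big].
$$

Suppose that the stage starts at a level at most $\ell_+$ and stops when the level is at most $\ell_-$. By (A.3), with probability tending to one, its cost is at most $\mathcal D(\chi,C_f)[A(\ell_+)-A(\ell_-)]+L^{3/5}$.

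Now choose $u_q,u_g\ge0$ and $0\le\ell_2\le\ell_1=L-u_q-u_g$. Let the initial parton cross the annulus without a transition, at a cost of at most $K\ln L$. Then apply in turn:

1. the junctions $J_q(u_q)$ and $J_g(u_g)$;
2. radiation with colour factor $\chi_1$ until the level is at most $\ell_2$;
3. the junction $J_q(0)$;
4. radiation with colour factor $\chi_2$ to the end of the line.

All junctions have $y>0$ if $\ell_2\ge\tau+12$. We can arrange this by raising $\ell_1,\ell_2$ and lowering $u_q,u_g$, which adds only $O(1)$ to the costs. The record determines the marked line, so nothing is counted twice. With $A_1=A(\ell_1)-A(\ell_2)$ and $A_2=A(\ell_2)$, the total costs are at most $O(L^{3/5})$ above

$$
\begin{aligned}
X_0&=u_q+\mathcal D(\chi_1,C_A)A_1+\mathcal D(\chi_2,C_F)A_2,\\
Y_0&=u_g+\mathcal D(\chi_1,C_F)A_1+\mathcal D(\chi_2,C_A)A_2 .
\end{aligned} \tag{4.3}
$$

Let $\mathcal C$ be the set of pairs with $X\ge X_0$ and $Y\ge Y_0$ for some choice of parameters. It is closed because the parameters range over a compact set.

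It is also convex. The constraint $A_1+A_2=A(L-u_q-u_g)$ can be relaxed to $\ge$ without changing $\mathcal C$, since scaling down $A_1,A_2$ lowers both costs. The relaxed constraint is convex because $A$ is convex. The costs are jointly convex in $u_q,u_g,A_i$ and $m_i=\chi_iA_i$, because $m\ln[m/(CA)]-m+CA$ is convex in $(m,A)$.

Next,

$$
\min_\chi\,[s\,\mathcal D(\chi,C_F)+(1-s)\mathcal D(\chi,C_A)]=c(s),
$$

with the minimum at $\chi=C_F^sC_A^{1-s}$. Therefore

$$
\min_{\mathcal C}\,[sX+(1-s)Y]=\min_{0\le\ell_1\le L}\big[r(L-\ell_1)+\min\{c(s),c(1-s)\}A(\ell_1)\big]=F(s).
$$

The last equality holds because $\rho$ is increasing. By the separating hyperplane theorem, $\mathcal C$ is exactly the set defined by the second condition in (2.8). For these pairs, (4.2) proves the claim.

It remains to treat $X+Y\ge\kappa$. If $\kappa>L-\tau-2$, use (4.3) with $\ell_1=0$ and $u_q=\min\{X,L\}$. Then $X_0\le X$ and $Y_0\le Y+\tau+2$.

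If $3\le\kappa\le L-\tau-2$, put $u=\min\{X,\kappa-3\}$. Start with the junction $J_q(u)$, taking its time uniform in $(0,\tau/2)$. Its softer daughter is observed, since its momentum exceeds $p_a$. Under the quark hypothesis, let this daughter cross the rest of the annulus without a transition. Under the gluon hypothesis, let it convert once and do nothing else. By (4.1), this costs at most $\kappa-u+K\ln L$. At $t=\tau$ it is a quark under both hypotheses, and we generate its subtree accordingly. The total costs are at most $X+K\ln L$ and $Y+K\ln L$.

If $\kappa<3$, omit the junction and apply the same construction to the initial parton. This completes the proof of Result 2.

### 4.2 Fixed efficiency

At fixed efficiency a tagger may discard rare quark records, including those just constructed. We must therefore show that a gluon can imitate a *typical* quark record.

**Imitation by a conversion.** Let $\kappa\le L-\tau-2$. By (4.1), with probability at least $e^{-\kappa}/(KL^2)$ the initial gluon converts before $t=1/L$ and has no other transition in that interval. Its record is then distributed as that of a quark with no transition before $1/L$. The latter condition has probability $1-o(1)$, so

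$$
\epsilon_g\ge(\epsilon_q-o(1))\,\frac{e^{-\kappa}}{KL^2}. \tag{4.4}
$$

For larger $\kappa$ we have $S\le L<\kappa+\tau+2$, and the next bound suffices.

**Imitation along a line.** A *history* is a record together with all its flavours and conversions. Choose a leaf $\gamma$ of the record, and exchange $q$ and $g$ all along the line from the root to $\gamma$. At each branching on this line, the parent and exactly one daughter change flavour, so the result is an allowed history. The map is a bijection between quark-initiated and gluon-initiated histories with that record.

Let $\Lambda_\gamma$ be the ratio of the new density to the old one. Let $N$ be the number of leaves and $\psi(T)$ the acceptance probability of the tagger. Changing variables for each leaf and averaging over leaves gives the exact identity

$$
\epsilon_g=\mathbb E_q\Big[\psi(T)\,\frac1N\sum_\gamma\Lambda_\gamma\Big]. \tag{4.5}
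$$

By (2.2), the factors in $\Lambda_\gamma$ are bounded as follows:

- at least $1/K$ for a conversion, or a branching where the line follows the harder daughter;
- at least $z/K$ for a branching where it follows the softer daughter;
- at least $e^{-K\Delta t\ln L}$ from the Sudakov factors over a time $\Delta t$.

To bound $N$, sum $\exp[M\sqrt{1+\max\{\ell,0\}}\,]$ over the partons present at time $t$. For a parton with $\ell>0$, the decrease of its level gives a relative drift $-M/(2\sqrt{1+\ell})$. By (A.2), branchings add at most $K/\sqrt{1+\ell}$. For large $M$ the sum is thus a supermartingale, and Markov's inequality gives

$$
\Pr\big[N>e^{2M\sqrt{1+L}}\big]\le e^{-M\sqrt{1+L}}. \tag{4.6}
$$

We now find a leaf with large $\Lambda_\gamma$. Put $W=L^{3/4}$ and $W'=W\ln^2L$. Since $S=\min_{0\le\ell\le L}[L-\ell+DA(\ell)]$, there is an $\ell_*\in[W',L-W']$ with

$$
L-\ell_*+DA(\ell_*)\le S+KW'\ln L .
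$$

Call a gluon a *candidate* if the hard line of the initial parton emits it at $\tau<t<\tau+W$ with $\ell_*-W<y<\ell_*$. Follow the hard line of each candidate for a time $W$.

Comparison with a Poisson process and a union bound show that, with probability $1-o(1)$, the initial hard line up to $\tau+W$ and each of these candidate lines have at most $KW\ln L$ transitions. Each transition lowers the level by at most $\ln2$. So the initial hard line stays above $\ell_*+1$, and the candidate lines stay above 2.

By (2.3), candidates are then emitted at a rate of at least $W/(KL)$. There are at least $W^2/(KL)$ of them with probability $1-o(1)$. A gluon of level above 2 splits into $q\bar q$ at a rate of at least $1/(KL)$. Given their initial states, the candidate lines evolve independently, and each has such a splitting with probability at least $W/(KL)$. Since $W^3/L^2\to\infty$, at least one does so with probability $1-o(1)$.

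Take the earliest of these splittings. Let the line to $\gamma$ run from the root through that candidate to the harder quark of the pair, and then follow this quark to its end. Up to the pair, the line takes the softer daughter only once. This part contributes at most $L-\ell_*+KW\ln L$ to $-\ln\Lambda_\gamma$.

The splitting occurs at a stopping time, so the quark subsequently evolves with its ordinary law, from a level at most $\ell_*$. Branchings in which it is the softer daughter give factors $w_{gg}/w_{gq}\ge1$. Its contribution to $-\ln\Lambda_\gamma$ is therefore at most

$$
\sum_n\ln\frac{w_{qg}(z_n)}{w_{gg}(z_n)}+\int dt\,(\Gamma_g-\Gamma_q),
$$

where the sum runs over its remaining branchings. By (A.3), this is at most $DA(\ell_*)+L^{3/5}$ with probability $1-o(1)$.

Thus $-\ln\Lambda_\gamma\le S+O(L^{3/4}\ln^3L)$ with probability $1-o(1)$. Equations (4.5) and (4.6) give

$$
\epsilon_g\ge(\epsilon_q-o(1))\,e^{-S-\omega}. \tag{4.7}
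$$

The proofs of (4.4) and (4.7) apply equally with the two initial flavours exchanged. Together with (3.5), they prove Result 1.

## 5 Associated jet veto: analytical calculations

For $\omega\le k\le\min\{\kappa,L-\omega\}$, let $\Pi(k)$ be the probability that the hard line of an initial quark emits nothing harder than $p_je^{-k}$ in the annulus.

The number of transitions on a line in the annulus is dominated by a Poisson variable of mean $K\ln L$. It exceeds $\sqrt L$ with probability smaller than any power of $1/L$. Apart from this exception, emissions below the cut remove a momentum fraction of at most $\sqrt L\,e^{-k}$. They include a quark with probability at most $Ke^{-k}$.

Until the first emission above the cut, the rate of such emissions is therefore

$$
C_F[\rho(L-t)-\rho(L-t-k)]+O(1/\omega)=I(k)/\tau+O(1/\omega),
$$

where we used (2.3) and $L-k\ge\omega$. Hence

$$
\Pi(k)=e^{-I(k)}+O(1/\omega). \tag{5.1}
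$$

For $k=\kappa$ and fixed coupling, this reproduces the double-logarithmic term of $P_0^q$ in Ref. [3]. By (2.3), changing $k$ by $\omega$ changes $I(k)$ by at least $L^{-1/5}/K$, which dominates the error in (5.1).

**A tagger attaining (2.10).** Put $k=\min\{\kappa,S,\kappa_\epsilon\}-2\omega$. We may assume $k\ge\omega$, since otherwise accepting everything attains (2.10). Accept a record if both of the following hold:

- the associated jets carry a total momentum of at most $\sqrt L\,p_je^{-k}$;
- the primary jet passes the single-jet test following (3.5).

The quark efficiency is at least $\Pi(k)-O(1/\omega)$, which exceeds $\epsilon$ for large $L$.

An initial gluon can be accepted in two ways. If its primary jet starts as a gluon, it passes the second condition with probability at most $e^{-S+O(\omega)}$. Otherwise its hard line has emitted a quark in the annulus, observed or not. Acceptance requires this quark to have $z\le2\sqrt L\,e^{-k}$, which has probability at most $K\sqrt L\,e^{-k}$. This gives the mistag rate in (2.10).

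For the last statement of Result 3, we may assume $\kappa\ge\omega$. Replace the first condition by the absence of associated jets. The efficiency is then at least $P_0^q-o(1)$, and the same argument gives $\epsilon_g\le Ke^{-\kappa}+e^{-S+O(\omega)}$.

**No kinematic tagger does better.** By Result 1, it suffices to consider $\kappa_\epsilon+2\omega<\min\{\kappa,S\}$. Put $k=\kappa_\epsilon+\omega$, so that $\Pi(k)\le\epsilon-L^{-1/5}/K$. With probability at least $L^{-1/5}/K$, a quark is then accepted although its hard line has an observed branching in the annulus with $z\ge e^{-k}$.

Truncate the associated jets at $t=\tau$, so that they become leaves. The tagger depends only on this truncated record. The argument for (4.5) applies with the average taken over these leaves, and dropping records without associated jets gives a lower bound on $\epsilon_g$.

Choose the line through the softer daughter of the first such branching, continued along its hard line to $t=\tau$. Except with probability smaller than any power of $1/L$, this line has at most $\sqrt L$ transitions and $N\le e^{2M\sqrt{1+L}}$. Then $\Lambda_\gamma/N\ge e^{-k-K\sqrt L}$. Hence $\epsilon_g\ge e^{-\kappa_\epsilon-O(\omega)}$, which completes the proof of Result 3.

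## 6 Tagging exponents: comparison with earlier predictions

### 6.1 The gain from associated jets

For $\kappa=0$ no associated jet is recorded. Equation (4.4) then limits the gluon rejection to $O(L^2)$, however the substructure of the primary jet is used. With associated jets, the gain is $\exp[\min\{\kappa,S\}+O(\omega)]$. The improvement seen in Ref. [3] thus has no finite limit in this cascade when $\kappa$ grows in proportion to $L$.

For the one-loop coupling, $\rho(\ell)=b_0^{-1}\ln(1+\ell/y_0)$. At fixed $k_0$ and $p_a$, both $\kappa$ and $S$ equal $L+O(1)$. Equations (2.7) and (2.9) give

$$
\frac1{\epsilon_g}=\Big(\frac{p_j}{p_a}\Big)^{1+o(1)},\qquad \min(1-\epsilon_q+\epsilon_g)=\Big(\frac{p_a}{p_j}\Big)^{1/2+o(1)}. \tag{6.1}
$$

The square root has a simple origin. Consider a hard gluon jet accompanied by a quark jet with momentum fraction $x$. An initial quark produces this with probability of order $x$, up to logarithms. An initial gluon produces it by emitting a gluon that converts, with probability of order $p_a/(xp_j)$. The two are equal at $x=\sqrt{p_a/p_j}$.

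In the same limit, Result 3 gives for the best kinematic tagger

$$
\frac1{\epsilon_g}=\Big(\frac{p_j}{p_a}\Big)^{\zeta+o(1)},\qquad \zeta=1-\epsilon^{\,b_0/(C_F\tau)}. \tag{6.2}
$$

For $R_a/R=2$, as in Ref. [3], and $n_f=5$, the power is $\zeta\simeq0.85$ at $\epsilon=0.4$ and $\zeta\simeq0.37$ at $\epsilon=0.8$. Using the substructure of the associated jets raises it to one at every fixed efficiency.

### 6.2 The Poisson approximation

In the independent-emission approximation [5, 6], the two distributions are Poisson with means $C_FA(L)$ and $C_AA(L)$. They have $\int\mu_q^s\mu_g^{1-s}=e^{-c(s)A(L)}$. The table compares the resulting standard exponents [13, 14] with ours for $\kappa\ge L$.

| Exponent of | Poisson | Full cascade, $\rho(L)\le1/D$ | Full cascade, general |
|---|---|---|---|
| Gluon mistag at fixed quark efficiency | $0.585\,A(L)$ | $0.585\,A(L)$ | $S$ |
| Quark mistag at fixed gluon efficiency | $0.766\,A(L)$ | $0.585\,A(L)$ | $S$ |
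| Minimal total error | $0.1674\,A(L)$ | $A(L)/6$ | $\int_0^L\min\{1/2,\rho/6\}\,d\ell$ |

The gluon-tagging exponent is 24% below the Poisson value even for small fixed $\alpha_sL$. The reason is the construction of Sec. 4.2. A typical gluon jet contains a $q\bar q$ pair at an angle and momentum that are large on the logarithmic scale. The quark hypothesis can explain the jet by reinterpreting one member of this pair as a gluon. That is more probable than making the primary line radiate at the wrong rate.

At fixed $k_0$, the Poisson exponents grow as $L\ln L$, so the predicted errors fall faster than any power of $p_j$. The full cascade allows only the powers in (6.1). Neither difference contradicts the optimality statements of Refs. [5, 6], which assume independent emission without flavour change.

### 6.3 Range of validity

The results are proved for the cascade of Sec. 2.1. It omits clustering and non-global effects, initial-state radiation, spin correlations, hadronization, recoil against unobserved jets, and direct flavour information such as jet charge. Flavour changes at angles above $R_a$ lie outside our definition of the label.

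The results are also asymptotic. For $p_j=450$ GeV, $R_a=0.8$ and $k_0=1$ GeV, one has $L\simeq6$, and the remainder $O(\omega)$ is not small. The crossover in (2.5) requires $\alpha_s(k_0)/\alpha_s(p_jR_a)>e^{b_0/D}\simeq26$, which is not reached at the LHC. We therefore make no numerical prediction for LHC mistag rates, and no simulation has been performed.

## 7 Summary

We have obtained the optimal performance of quark-gluon tagging with associated jets, at leading exponential accuracy, in the angular-ordered cascade with all flavour-changing branchings. The bounds hold for every tagger and every associated jet threshold, and the likelihood ratio attains them.

At fixed efficiency, the best rejection is the smaller of $p_j/p_a$ and $e^S$, up to subleading terms in the exponent. Without associated jets it grows at most as a power of $\ln p_j$. The binary category of Ref. [3] attains the optimal exponent at efficiencies below the probability of no associated jet. At any fixed efficiency, (2.10) gives the loss from ignoring the substructure of the associated jets.

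The full ROC curve is symmetric between quarks and gluons at this accuracy, unlike its Poisson approximation. At fixed cutoffs, the total error falls as $p_j^{-1/2+o(1)}$. Determining the subleading terms would be the next step towards a quantitative limit at collider energies.

## A Integral and fluctuation estimates

**Terms suppressed by $z$.** Using $a(y)\le K_0/(1+y)$ and splitting the integral at $y=\ell/2$ gives $\int_0^\ell a(y)e^{y-\ell}\,dy\le K/(1+\ell)$. The strip $\ell-\ln2<y<\ell$ contributes at the same order. Hence, for any $v(z)=v_0+O(z)$ with bounded $v_0$,

$$
\int_{e^{-\ell}}^{1/2}\frac{dz}{z}\,a(\ell+\ln z)\,v(z)=v_0\,\rho(\ell)+O\big(1/(1+\ell)\big). \tag{A.1}
$$

**Soft daughters.** Put $x=\sqrt{1+y}$ and $x_1=\sqrt{1+\ell}$. For $M\ge1$,

$$
\int_0^\ell dy\,a(y)\,e^{-M(\sqrt{1+\ell}-\sqrt{1+y})}\le2K_0\int_1^{x_1}\frac{dx}{x}\,e^{-(x_1-x)}\le\frac{K}{\sqrt{1+\ell}}. \tag{A.2}
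$$

The last step follows by splitting the integral at $x_1/2$.

**Fluctuations along a line.** Consider a line at $t\ge\tau$ that starts at a level at most $\ell_+\le L$. It is stopped when its level is at most $\ell_-$, where $0\le\ell_-\le\ell_+$. Suppose that it emits gluons at the rate (2.1) with kernel $\chi+O(z)$. It may also have other branchings.

Let $\phi(z)=\phi_0+O(z)$ and $g(\ell)=g_0\rho(\ell)+O(1/(1+\ell))$. Assume that $\chi,\phi_0,g_0$ are bounded and that $\chi\phi_0+g_0\ge0$. Then, with probability $1-o(1)$,

$$
\sum_n\phi(z_n)+\int dt\,g(\ell_t)\le(\chi\phi_0+g_0)\,[A(\ell_+)-A(\ell_-)]+L^{3/5}, \tag{A.3}
$$

where the sum runs over those gluon emissions.

To prove this, write the left side as its compensator plus a martingale. By (A.1), the compensator is at most

$$
\int dt\,\Big[(\chi\phi_0+g_0)\rho(\ell_t)+\frac{K}{1+\ell_t}\Big].
$$

The integrand is non-negative. The level decreases at unit rate between branchings and only jumps downwards. The integral is therefore at most $(\chi\phi_0+g_0)[A(\ell_+)-A(\ell_-)]+K\ln L$.

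For the same reason, the martingale has variance at most $KA(L)\le KL\ln L$. By Chebyshev's inequality, it exceeds $L^{3/5}/2$ with probability at most $KL^{-1/5}\ln L$. This proves (A.3).
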